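\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bigO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Lcl}{L^{\mathrm{cl}}}

\title{Giant Components in the Temporal Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of the $n$-dimensional hypercube independent uniform time-stamps and keep those with time-stamp at most $p$. We determine the limiting density of the largest set of vertices that can all reach one another along increasing paths. The threshold is $p_c=\log(1+\sqrt2)$. Below it, every such set has exponentially small density. Above it, deleting an exponentially small fraction of the vertices leaves a temporally connected graph. The transition has two stages. The density grows from $0$ to $1/2$ along a Gaussian curve in a window of width $n^{-1/2}$, and then stays at $1/2$. It grows from $1/2$ to $1$ in a second window, of width $n^{-1}$, located at $p_c+\frac{\log\log n}{\sqrt2\,n}$. There the limit is given by a variational formula involving the Yule tree.
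\end{abstract}

\section{Introduction}

A temporal graph is a graph whose edges carry time-stamps. A path is \emph{accessible} if its time-stamps increase, and the graph is \emph{temporally connected} if accessible paths lead from every vertex to every other. Accessibility is not transitive, so there are two notions of component~\cite{BF}. A \emph{temporal clique} is a set of vertices each of which can reach all the others, and the maximal ones are the \emph{open components}. A temporal clique is \emph{closed} if it induces a temporally connected subgraph.

For random time-stamps, components are best understood in the Erd\H os--R\'enyi graph $\mathcal G(n,p)$. A typical pair of vertices becomes mutually accessible at $p=\frac{\log n}{n}$, and the graph becomes temporally connected at $p=\frac{3\log n}{n}$~\cite{CRRZ}. Becker et al.~\cite{Becker} proved that the largest open and closed components grow from $o(n)$ to $n-o(n)$ vertices at the first of these thresholds. For $p=\frac{c\log n}{n}$ with $c<1$, temporal cliques have bounded size~\cite{ADL}. Accessible paths have also been studied in geometric~\cite{BDKLM} and inhomogeneous~\cite{BC,BLP} random graphs.

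Eide, G\"osgens and Pra\l at~\cite{EGP} point out that the hypercube has an obstruction to temporal connectivity: a vertex whose edges are all late cannot reach one whose edges are all early. They therefore turn to a single antipodal pair, and show that its number of accessible shortest paths has a mixed Poisson limit. This leaves the question of how much of the hypercube \emph{is} temporally connected. It is the temporal version of the giant component problem solved by Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, and it is the subject of this paper. Theorem~\ref{thm:threshold} gives the sharp threshold for open and closed components. Theorem~\ref{thm:windows} gives the density of the largest open component throughout the transition.

The closest earlier results on the hypercube concern one pair of vertices. In first-passage percolation, Fill and Pemantle~\cite{FP}, using an argument of Durrett, showed that the passage time between antipodes is at least $\log(1+\sqrt2)-o(1)$. Martinsson proved the matching upper bound~\cite{M1}, and treated general distances~\cite{M3} and the vertex-weighted model~\cite{M2}, confirming predictions of~\cite{BBS2}. By~\cite{M3} and Lemma~\ref{lem:transfer} below, almost all pairs in the temporal hypercube are mutually accessible once $p>\frac12\log(2+\sqrt5)\approx0.722$. We show that the giant component does not appear until $p\approx0.881$. Thus two thresholds that coincide in $\mathcal G(n,p)$ are separated in the hypercube.

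We borrow two ideas from Martinsson: the passage from increasing paths to sums of costs~\cite{M2}, and the counting of \emph{uncontested} paths~\cite{M1}. We combine the second with Harris's inequality~\cite{Harris}, in the manner of Janson~\cite{Janson}, to estimate very small probabilities of inaccessibility. As in~\cite{BBS1,EGP}, we isolate the influence of the endpoints by conditioning on trees around them.

\subsection{Notation}

The vertex set $V$ consists of the subsets of $[n]$, with distance $d(u,v)=|u\sd v|$. The \emph{direction} of an edge is the coordinate that it changes. Paths do not repeat vertices, while walks may. The time-stamps $W(e)$ are independent and uniform on $[0,1]$. For an interval $I$, we write $u\to_Iv$ if $u=v$ or some accessible path from $u$ to $v$ has all its time-stamps in $I$. For sets, $A\to_IB$ means that $a\to_Ib$ for some $a\in A$ and $b\in B$. We omit $I$ when $I=[0,p]$.

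Let $L_n(p)$ be the largest size of a temporal clique in the graph of edges with $W(e)\le p$, and let $\Lcl_n(p)\le L_n(p)$ be the largest size of a closed one. Both are nondecreasing in $p$, and $p=1$ is the model of~\cite{EGP}. We put
\[
p_c=\log(1+\sqrt2),\qquad \alpha=\sqrt2,\qquad\text{so that}\qquad \sinh p_c=1,\quad \coth p_c=\alpha .
\]
The standard normal distribution function is $\Phi$, and w.h.p.\ means with probability tending to one as $n\to\infty$. The positive constants $c$ and $C$ may change from line to line, and $n$ is always large.

\subsection{Main results}

\begin{theorem}\label{thm:threshold}
For every fixed $p\in(0,1]\setminus\{p_c\}$ there is $c\in(0,1)$ such that w.h.p.
\[
L_n(p)\le(2-c)^n\quad\text{if }p<p_c,\qquad\qquad \Lcl_n(p)\ge2^n-(2-c)^n\quad\text{if }p>p_c .
\]
\end{theorem}

To describe the transition, let $(\mathcal T_s)_{s\ge0}$ be the Yule tree: it starts from a root, and each vertex acquires new children at rate $1$. Define
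\[
Z^*=\lim_{s\to\infty}e^{-\alpha s}\min_{y\in\mathcal T_s}\sum_{a\in\mathcal T_s}\alpha^{\operatorname{dist}(y,a)},\qquad G(x)=\P(Z^*\ge x),
\]
and, for $K>0$,
\begin{equation}\label{eq:rho}
\rho(K)=\frac12\sup_{x,x'>0}\Big\{G(x)G(x')+G(K/x)G(K/x')\Big\}.
\end{equation}

\begin{lemma}\label{lem:rho}
The limit $Z^*$ exists almost surely, is positive, and has no atoms. The function $\rho$ is continuous and nonincreasing, takes values in $[\frac12,1)$, tends to $1$ as $K\to0$, and equals $\frac12$ for all large $K$.
\end{lemma}

For $\sigma\in\mathbb R$, put
\[
p_n(\sigma)=p_c+\frac{\log\log n+\sigma}{\sqrt2\,n},\qquad K_\sigma=\frac{3}{2\sqrt2}\exp\Big(\frac{p_c}{\sqrt2}-\sigma\Big),
\]
and let $\sigma_c$ be the largest $\sigma$ with $\rho(K_\sigma)=\frac12$.

\begin{theorem}\label{thm:windows}
The density $2^{-n}L_n(p)$ converges in probability to
\begin{enumerate}
\item $\Phi\big(-\frac{2\sqrt2}{\log2}\,\lambda\big)$, if $p=p_c-\lambda/\sqrt n$ with $\lambda>0$ fixed;
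\item $\frac12$, if $p_c-o(n^{-1/2})\le p\le p_n(\sigma_c)$;
\item $\rho(K_\sigma)$, if $p=p_n(\sigma)$ with $\sigma\in\mathbb R$ fixed.
\end{enumerate}
\end{theorem}

By monotonicity, the density tends to $0$ if $\lambda\to\infty$ and to $1$ if $\sigma\to\infty$, so the theorem covers the whole transition. We do not determine $\Lcl_n(p)$ inside the windows, nor the exact exponential rate of $L_n(p)$ for fixed $p<p_c$.

\subsection{Proof overview}

Just below $p_c$, accessibility is governed by distance. After removing a small fraction of the vertices, \emph{every} pair within a certain distance is mutually accessible (Section~\ref{sec:seeds}). Most of a Hamming ball is therefore a temporal clique. Many more distant pairs are accessible too, and we must show that a set chosen after seeing the time-stamps cannot exploit them. In Section~\ref{sec:first} we do this by smoothing the set and applying Kleitman's diameter theorem. Let $\Psi(x)=\P(\mathrm{Bin}(n,\frac12)\le\frac n2-x)$ and $c_0=\sqrt2/\log2$.

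\begin{lemma}\label{lem:first}
For every $\eps\in(0,1)$ there is $\delta_0>0$ such that, if $\eps n^{-1/2}\le\delta\le\delta_0$, then w.h.p.
\[
(1-\eps)\,\Psi\big((1+\eps)c_0\delta n\big)\le 2^{-n}L_n(p_c-\delta)\le(1+\eps)\,\Psi\big((1-\eps)c_0\delta n\big).
\]
\end{lemma}

At $p_c$ the ball is a hemisphere, and any larger set contains many nearly antipodal pairs. The mechanism of the second window is as follows. Each vertex $u$ carries two approximate copies $Z_u,Z_u'$ of $Z^*$, determined by the early and the late edges near it. A typical pair at distance $n-j$, measured between suitable centres, has $u\not\to v$ with probability about $n^{-3\alpha^{j-3}Z_uZ'_v/K_\sigma}$. There are about $n^j$ choices of $v$, and $j\alpha^{-j}$ is largest over the integers at $j=3$. So $Z_uZ_v'>K_\sigma$ is the condition for vertices on opposite sides of the cube to be compatible, and the two terms of~\eqref{eq:rho} are the proportions kept in the two hemispheres. Section~\ref{sec:second} proves the following.

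\begin{lemma}\label{lem:second}
For fixed $\sigma\in\mathbb R$ and $\eps\in(0,\frac1{10})$, w.h.p.
\[
\rho(e^{\eps}K_\sigma)-3\eps\le2^{-n}L_n(p_n(\sigma))\le\rho(e^{-3\eps}K_\sigma)+3\eps .
\]
\end{lemma}

For closed components, the paths must also avoid the vertices that were removed. This is handled in Section~\ref{sec:closed}.

\begin{lemma}\label{lem:closed}
For fixed $p\in(p_c,1]$, w.h.p.\ $\Lcl_n(p)\ge(1-e^{-\Omega(n)})2^n$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:threshold} and~\ref{thm:windows}]
Theorem~\ref{thm:threshold} follows from Lemma~\ref{lem:closed}, from Lemma~\ref{lem:first} with $\delta$ a small constant, and from monotonicity. Part~1 of Theorem~\ref{thm:windows} follows from Lemma~\ref{lem:first} and the central limit theorem, and part~3 from Lemma~\ref{lem:second} and the continuity of $\rho$, in both cases by letting $\eps\to0$. Part~2 follows by monotonicity from part~1 with $\lambda\to0$ and part~3 with $\sigma=\sigma_c$.
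\end{proof}

All three lemmas rest on the estimates of Section~\ref{sec:sets}. Lemma~\ref{lem:rho} is proved in Appendix~\ref{app:limit}.

\section{Paths between two sets}\label{sec:sets}

\subsection{First moments}

Give a walk with $\ell$ edges the \emph{weight} $t^\ell/\ell!$. Let $m_t(u,v)$ be the total weight of the walks from $u$ to $v$, and $\mu_t(u,v)$ that of the paths. When an argument is a set, we sum over its elements. For $t\le1$, the weight of a path is the probability that it is accessible within a given interval of length $t$. Treating each coordinate separately gives the formula of~\cite{FP},
\begin{equation}\label{eq:m}
m_t(u,v)=(\sinh t)^{d(u,v)}(\cosh t)^{n-d(u,v)} .
\end{equation}
Hence $0\le\partial_t\log m_t\le n\coth t$, and moving an endpoint to a neighbour changes $m_t$ by a factor of at most $\coth t$. Note that $\coth t\le3$ for $t\ge0.35$.

If $x$ and $x'$ reach a common vertex, then they reach some common vertex along edge-disjoint paths. So the probability that this happens within a given interval of length $s$ is at most
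\begin{equation}\label{eq:meet}
\sum_zm_s(x,z)m_s(x',z)=m_{2s}(x,x') .
\end{equation}
The next lemma, proved in Appendix~\ref{app:counts}, controls two paths that merge and then continue.

\begin{lemma}\label{lem:Y}
There are absolute constants $c,C>0$ such that, for $t\in[0.35,1]$, $h\in[0,t]$ and all vertices $a,a',b$ with $r=d(a,a')\le n/2$,
\[
Y_h(a,a',b):=\sum_zm_h(a,z)m_h(a',z)m_{t-h}(z,b)\le m_t(a,b)\,m_t(a',b)^{h/t}\min\{1,Ch\}^re^{-cnh(t-h)} .
\]
\end{lemma}

\subsection{Costs}

Accessibility is not monotone in the time-stamps, so we pass to a model that is. Give the edges independent uniform \emph{costs} $w(e)\in[0,1]$, and let the cost of a path be the sum over its edges. For $t\le1$, the probability that a path costs at most $t$ is again its weight. The following is an edge version of Martinsson's coupling~\cite{M2}.

\begin{lemma}\label{lem:transfer}
Let $I=[s,s+t]\subseteq[0,1]$ and $w(e)=(W(e)-s)\bmod1$. Condition on the set of edges with time-stamps outside $I$, and on those time-stamps. Let $A,B\subseteq U\subseteq V$ be determined by this information. Then the following events have the same conditional probability: $A\to_IB$ along a path in $U$; some path in $U$ from $A$ to $B$ costs at most $t$.
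\end{lemma}

\begin{proof}
Only edges in $U$ with $W(e)\in I$ matter for either event. On them, $w$ is i.i.d.\ uniform on $[0,t]$. Explore from $A$ in order of earliest arrival. When $z$ is first reached, at time $s+\tau(z)$, reveal its unrevealed edges and put $w'(e)=(w(e)-\tau(z))\bmod t$ for each. Put $w'=w$ on edges that are never revealed. Each shift is determined before the edge is revealed, so $w'$ has the same law as $w$. A newly revealed edge can be used from $z$ exactly when $\tau(z)+w'(e)<t$, and it is then crossed at time $s+\tau(z)+w'(e)$. The exploration is therefore Dijkstra's algorithm for $w'$, stopped at cost $t$.
\end{proof}

\subsection{A Poisson bound}

Call a set \emph{sparse} if it has diameter at most $\sqrt n$ and at most $n^2$ elements, each with at most $n^{1/4}$ others within distance $2$. Call a pair $(\hat A,\hat B)$ of sparse sets \emph{$\eta$-spread at time $t$} if
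\[
d(a,b)\ge n/20,\qquad m_t(\hat A,b)\le\eta,\qquad m_t(a,\hat B)\le\eta\qquad\text{for all }a\in\hat A,\ b\in\hat B .
\]
In this subsection, $t\in[0.35,1]$, $n^{-1/2}\le\eta=o(1)$, and $(\hat A,\hat B)$ is such a pair. The estimates are uniform in $t$ and in the pair.

Let $\pi$ be a path from $a\in\hat A$ to $b\in\hat B$. A \emph{shortcut} of $\pi$ is a path, possibly a single vertex, that shares no edge with $\pi$ and does one of the following.
\begin{itemize}
\item[(a)] It joins two vertices of $\pi$ and is cheaper than the part of $\pi$ between them.
\item[(b)] It joins $\hat A\setminus\{a\}$ to a vertex $z$ of $\pi$ and is cheaper than the part of $\pi$ before $z$.
\item[(c)] It joins a vertex $z$ of $\pi$ to $\hat B\setminus\{b\}$ and is cheaper than the part of $\pi$ after $z$.
\end{itemize}
The next lemma is also proved in Appendix~\ref{app:counts}.

\begin{lemma}\label{lem:counts}
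Let $a\in\hat A$, $b\in\hat B$ and $x=d(a,b)/n$.
\begin{enumerate}
\item The expected number of paths from $a$ to $b$ that cost at most $t$ and have a shortcut is $\bigO(\eta)\,m_t(a,b)$.
\item We have $\displaystyle\frac{\mu_t(a,b)}{m_t(a,b)}=\exp\Big(-\frac{t}{x\coth t+(1-x)\tanh t}\Big)+o(1)$, which is bounded away from zero.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:poisson}
Fix $\theta\in(0,1]$, and let $A\subseteq\hat A$ and $B\subseteq\hat B$. Call a path from $A$ to $B$ \emph{proper} if it has no inner vertex in $\hat A\cup\hat B$ and each of its edges costs at most $\theta$. Then
\[
\P(\text{no proper path costs at most }t)\le\exp\big(-(1-\bigO(\eta))\,\mu_t(A,B)\big).
\]
\end{lemma}

\begin{proof}
Let $F(x)$ be the probability that no proper path costs at most $x$. It is continuous and $F(0)=1$. Call a proper path \emph{uncontested} if no cheaper proper path shares an edge with it. Let $\nu(X)$ be the expected number of uncontested paths with cost in $X$.

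Condition on the costs along a proper path $\pi$, with sum $x$. The event that $\pi$ is uncontested is increasing in the other costs. So is the event that no proper path edge-disjoint from $\pi$ is cheaper than $\pi$, and this event has probability at least $F(x)$. By Harris's inequality, increasing events in a product space are positively correlated. If both events occur, then $\pi$ is the cheapest proper path, which is almost surely unique. Summing over $\pi$ gives $-dF\ge F\,d\nu$, so
\[
F(t)\le e^{-\nu([0,t])}.
\]

Now let $\pi$ be a path from $A$ to $B$ with no shortcut and no edge costing more than $\theta$. It is proper, since an inner vertex in $\hat A\cup\hat B$ would be a shortcut. It is also uncontested. Indeed, cut any other path from $A$ to $B$ that meets $\pi$ at its visits to $\pi$. Each piece costs at least as much as the corresponding part of $\pi$, and these parts cover $\pi$.

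A path with $\ell\ge n/20$ edges costs at most $t$ and has an edge costing more than $\theta$ with probability at most $\ell(1-\theta)^\ell t^\ell/\ell!$. So Lemma~\ref{lem:counts} gives
\[
\nu([0,t])\ge\mu_t(A,B)-\bigO(\eta)m_t(A,B)=(1-\bigO(\eta))\mu_t(A,B).\qedhere
\]
\end{proof}

\section{Connecting all pairs}\label{sec:seeds}

\subsection{Seeds}

Fix $\gamma\in(0,\frac14)$, and put $N=\lceil n^{1-\gamma/2}\rceil$ and $R=\lceil1/\gamma\rceil$. A \emph{seed at $u$} is a set of $N$ vertices within distance $R$ of $u$. There are only $e^{\bigO(n)}$ seeds in all. Let $T_\theta(A,B)$ be the least cost of a path from $A$ to $B$ whose edges each cost at most $\theta$.

We use the following growth estimate. Let $X$ be a set of vertices at a common distance $i=\bigO(1)$ from $u$, and mark each edge from $X$ to distance $i+1$ independently with probability $\Omega(n^{\gamma-1})$. There are $(n-i)|X|$ such edges, and at most $i+1$ of them end at any one vertex. By Chernoff's bound,
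\begin{equation}\label{eq:growth}
\text{the marked edges reach $\Omega(n^\gamma|X|)$ vertices, with probability $1-e^{-\Omega(n^\gamma|X|)}$.}
\end{equation}

\begin{lemma}\label{lem:seeds}
Fix $\theta\in(0,1]$. Uniformly over $t\in[0.85,1]$, vertices with $m_t(u,v)\ge\exp(n^\gamma)$, and seeds $A$ at $u$ and $B$ at $v$,
\[
\P(T_\theta(A,B)>t)\le e^{-\omega(n)} .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:m}, $m_t=1$ at distance $n\log\cosh t/\log\coth t$. This is less than $0.056n$ for $t=0.35$ and more than $0.08n$ for $t=0.4$.

\emph{Case 1: $d(u,v)\ge0.06n$.} In this case we do not use the assumption $t\ge0.85$. Put $s=n^{\gamma-1}/12$. Then $m_{t-2s}(u,v)\ge1$, while $m_{0.35}(u,v)$ is exponentially small. So there is $t'\in[0.35,t-2s]$ with $m_{t'}(u,v)=n^{-5/2}$.

Let $A^+=\{z:T_\theta(A,z)\le s\}$, and define $B^+$ likewise. Some sphere around $u$ contains at least $N/(R+1)$ points of $A$. Starting there, apply~\eqref{eq:growth} $k=\lceil4/\gamma\rceil$ times, marking the edges of cost at most $s/k$. With probability $1-e^{-\Omega(n^{1+\gamma/2})}$, the set $A^+$ contains $n^4$ vertices within distance $R+k$ of $u$. Among them we can greedily choose a set $A'$ of $n^2$ vertices at mutual distances at least $3$. Choose $B'\subseteq B^+$ in the same way. The pair $(A',B')$ is $\bigO(n^{-1/2})$-spread at time $t'$, and $\mu_{t'}(A',B')=\Omega(n^{3/2})$.

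We may assume that $A^+\cap B^+=\emptyset$. Condition on these two sets and on the costs inside each. The other costs remain independent. Each is conditioned only to exceed a number $r_e\le s$: the largest of $0$, of $s-T_\theta(A,z)$ for an endpoint $z\in A^+$, and of $s-T_\theta(B,z)$ for an endpoint $z\in B^+$. We can therefore find i.i.d.\ uniform costs $\tilde w$ on all edges such that $w(e)\le r_e+\tilde w(e)$ whenever $e$ lies inside neither set.

By Lemma~\ref{lem:poisson}, with probability $1-e^{-\Omega(n^{3/2})}$ some path from $A'$ to $B'$ has $\tilde w$-cost at most $t'$, with $\tilde w\le\theta/2$ on each edge. It contains a subpath from $A^+$ to $B^+$ with no inner vertex in either set. This subpath shows that $T_\theta(A,B)\le t'+2s\le t$.

\emph{Case 2: $d(u,v)<0.06n$.} Choose $n$ pairwise nonadjacent vertices whose distances to $u$ and to $v$ all lie in $[0.06n,0.07n]$. With probability $1-e^{-\Omega(n^2)}$, one of them is joined to a set $X$ of $N$ neighbours by edges of cost at most $\min\{\theta,0.01\}$. Apply Case~1 with $t=0.4$, and take a union bound over the possible seeds $X$. With probability $1-e^{-\omega(n)}$, both $T_\theta(A,X)$ and $T_\theta(X,B)$ are at most $0.4$. Then $T_\theta(A,B)\le0.82$.
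\end{proof}

With $s=n^{\gamma-1}$, call $u$ \emph{active} if both $\{a:u\to_{[0,s]}a\}$ and $\{b:b\to_{[p-s,p]}u\}$ contain a seed at $u$.

\begin{corollary}\label{cor:active}
Let $p\in[0.86,1]$. Each vertex is active with probability $1-o(1)$. W.h.p., $u\to v$ for all active $u,v$ with $m_p(u,v)\ge\exp(7n^\gamma)$.
\end{corollary}

\begin{proof}
For the first claim, apply~\eqref{eq:growth} $R$ times from $\{u\}$, using successive time intervals of length $s/R$. For the second, note that $m_{p-2s}(u,v)\ge\exp(n^\gamma)$. Apply Lemmas~\ref{lem:transfer} and~\ref{lem:seeds} to $[s,p-s]$, and take a union bound over pairs of seeds.
\end{proof}

\subsection{Closed components}\label{sec:closed}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
Take $\gamma=\frac1{10}$. Fix $\eps>0$ such that $t=p-2\eps$ satisfies $(1-\eps)^2t>p_c$, and let $I=[\eps,p-\eps]$. An edge with direction at most $n/2$ is \emph{owned} by its endpoint of even size, and any other edge by its endpoint of odd size. Call a vertex \emph{good} if it owns at least $\eps n/10$ edges with time-stamps in each of $[0,\eps)$ and $(p-\eps,p]$, and \emph{bad} otherwise. We show that the set $U$ of good vertices is a closed temporal clique w.h.p.

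Vertices are bad independently, with probability $e^{-\Omega(n)}$. So w.h.p.\ $|U|\ge(1-e^{-\Omega(n)})2^n$ and no vertex has $\sqrt n$ bad neighbours. Each good vertex is then joined to $N$ good neighbours during $[0,\eps)$, and to $N$ good neighbours during $(p-\eps,p]$. There are at most $16^n$ pairs $(A,B)$ of seeds that each consist of neighbours of one vertex. By Lemma~\ref{lem:transfer}, it suffices to show for each such pair that
\begin{equation}\label{eq:closed}
\P(A\cup B\subseteq U\text{ and no path in $U$ from $A$ to $B$ costs at most }t)\le20^{-n},
\end{equation}
where $w(e)=(W(e)-\eps)\bmod1$.

Call an edge \emph{light} if $w(e)\le\theta$, for a constant $\theta<t$ to be chosen. Condition on the light edges and their costs, and suppose that each vertex meets at most $\zeta n$ of them, where $\zeta\le\frac15$. Each vertex owns at least $n/4$ other edges. So vertices are still bad independently, with probability at most $e^{-c_1n}$, where $c_1>0$ depends only on $\eps$. Choose $\zeta$ with $\eps^\zeta\ge e^{-c_1}$, and then $\theta$ with $\theta^\zeta\le\frac1{100}$. The assumption on light edges fails with probability at most $4^n\theta^{\zeta n}\le25^{-n}$.

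Let each vertex \emph{veto} each of its edges independently with probability $\eps$. A vertex vetoes all its light edges with probability at least $\eps^{\zeta n}\ge e^{-c_1n}$. Given the light edges, we can therefore couple the vetoes with the other time-stamps so that every bad vertex vetoes all its light edges. Then all unvetoed light edges lie in $U$.

The vetoes are independent of the light edges and their costs. So the unvetoed light edges, with costs multiplied by $(1-\eps)^2$, are distributed as the edges of cost at most $(1-\eps)^2\theta$ in the uniform model. Since $(1-\eps)^2t>p_c$, the value $m_{(1-\eps)^2t}(u,v)$ is exponentially large for all $u,v$. By Lemma~\ref{lem:seeds}, the left side of~\eqref{eq:closed} is at most $25^{-n}+e^{-\omega(n)}$.
\end{proof}

\section{The first window}\label{sec:first}

We use Kleitman's theorem~\cite{Kleitman}: if $\ell$ is an integer with $2\ell<n$, then a subset of $V$ of diameter at most $2\ell$ has at most $\sum_{i\le\ell}\binom ni$ elements.

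\begin{proof}[Proof of Lemma~\ref{lem:first}]
Let $p=p_c-\delta$, and take $\delta_0$ small in terms of $\eps$. If $d(u,v)=n-j$, then
\begin{equation}\label{eq:logm}
\log m_p(u,v)=(1+\bigO(\delta))\,j\log\alpha-(1+\bigO(\delta))\,\alpha\delta n .
\end{equation}
The main terms cancel at $j=2c_0\delta n$. In a ball of radius $n/2-(1+\eps)c_0\delta n$, every pair thus has $\log m_p\ge\eps\delta n\ge\eps^2\sqrt n$. Apply Corollary~\ref{cor:active} with $\gamma=\frac1{10}$. W.h.p.\ the active vertices of a fixed such ball form a temporal clique, and by Markov's inequality they are a $1-o(1)$ fraction of the ball. This proves the lower bound.

For the upper bound, put
\[
\psi=\Psi((1-\eps)c_0\delta n),\qquad r=\lceil\eps\delta n/10\rceil,\qquad k=\lceil n^2/\psi\rceil,\qquad s=\delta^{2/3}.
\]
Since $\psi\ge n^{-1}e^{-C\delta^2n}$, we have $k\le e^{r/100}$. A random $r$-subset of $[n]$ shares more than $r/2$ elements with a given one with probability at most $2^r(r/n)^{r/2}\le e^{-r}$. So we can greedily fix $r$-sets $z_1,\dots,z_k$ at mutual distances at least $r$. Let $\Gamma(u)=\{u\sd z_i:i\le k\}$.

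Call $u$ \emph{tangled} if two points of $\Gamma(u)$ reach a common vertex during $[0,s]$, or are reached from a common vertex during $[p-s,p]$. By~\eqref{eq:meet} and time reversal,
\[
\P(u\text{ is tangled})\le2k^2(\cosh2s)^n(\tanh2s)^r\le2k^2e^{2ns^2-r}\le e^{-r/2}.
\]
Call $(u,v)$ \emph{far} if $n-d(u,v)\le2(1-\eps)c_0\delta n+2$. By~\eqref{eq:logm}, we then have $m_p(x,y)\le e^{-2r}$ for all $x\in\Gamma(u)$ and $y\in\Gamma(v)$. Call a far pair \emph{rich} if neither vertex is tangled and there are $n$ accessible paths from distinct points of $\Gamma(u)$ to distinct points of $\Gamma(v)$.

We bound the probability that a far pair is rich. The probability that $n$ edge-disjoint such paths exist is at most $(k^2e^{-2r})^n\le e^{-rn}$. Otherwise two of the paths share an edge. By time reversal, it suffices to treat the case where its time-stamp is at most $p/2$. Say that the first path goes from $x$ to $y$ and the second starts at $x'$. Let $zz'$ be their earliest common edge, oriented along the first path, and let $h$ be its time-stamp. Then $h>s$ because $u$ is not tangled. The part of the second path before this edge shares no edge with the first path. For given $x,x',y$, the expected number of such configurations is at most
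\[
\sum_{zz'}\int_s^{p/2}m_h(x,z)\big(m_h(x',z)+m_h(x',z')\big)m_{p-h}(z',y)\,dh\le Cn^2\max_{s\le h\le p/2}Y_h(x,x',y)\le Cn^2e^{-cns},
\]
by Lemma~\ref{lem:Y} with $t=p$. There are at most $k^3\le e^r$ choices of $x,x',y$. Each $u$ is in $\exp(\bigO(n\delta\log\frac1\delta))$ far pairs, and $\delta\log\frac1\delta$ is small compared with $s$. Hence $u$ is the first member of a rich pair with probability at most $e^{-r}$.

Let $X$ be the set of vertices that are tangled or are the first member of a rich pair. Since $e^{-r/2}=o(\psi)$, w.h.p.\ $|X|=o(\psi2^n)$. Now let $S$ be any temporal clique, and put
\[
S'=\{u:|\Gamma(u)\cap S|\ge n\}.
\]
A far pair in $S'\setminus X$ would be rich, so there is none. Kleitman's theorem gives $|S'\setminus X|\le\psi2^n$. Finally,
\[
k|S|=\sum_u|\Gamma(u)\cap S|\le k|S'|+n2^n,
\]
and so $|S|\le(1+o(1))\psi2^n$.
\end{proof}

\section{The second window}\label{sec:second}

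In this section $\sigma$ and $\eps$ are fixed, $p=p_n(\sigma)$ and $K=K_\sigma$. We choose a large constant $M$, and afterwards a small constant $\beta\in(0,\frac1{100}]$. Put
\[
s=\frac{\beta\log n}{n},\qquad I=[s,p-s],\qquad t=p-2s .
\]

\subsection{Trees at the endpoints}

Let $A_u=\{a:u\to_{[0,s]}a\}$. It is a tree rooted at $u$, in which each vertex is attached by the edge along which it is first reached. Reversing time, $B_u=\{b:b\to_{[p-s,p]}u\}$ is also a tree rooted at $u$. We regard the time-stamps of the tree edges as part of the trees. Almost surely,
\[
u\to v\quad\text{if and only if}\quad A_u\to_IB_v .
\]
Let $C_u=A_u\cup B_u$, and let $D_u$ be the set of directions used by the two trees. Define
\[
Z_u=n^{-\alpha\beta}\min_{y\in V}\sum_{a\in A_u}\alpha^{d(y,a)},\qquad Z'_u=n^{-\alpha\beta}\min_{y\in V}\sum_{b\in B_u}\alpha^{d(y,b)} .
\]
In either tree, give a vertex $a$ the \emph{mass} $f(a)=n^{-\alpha\beta}\alpha^{d(u,a)}$. For a tree edge $e$, let $f(e)$ be the total mass that it separates from the root, and let $|e|$ be the depth of its endpoint farther from the root. Call $u$ \emph{typical} if no direction occurs twice among the edges of its two trees, $Z_u,Z_u'\ge1/M$, and each tree has at most $n^{2\beta}$ vertices and satisfies
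\begin{equation}\label{eq:typical}
\sum_af(a)\le M,\qquad\max_af(a)\le n^{-0.4\beta},\qquad\sum_e(5/4)^{|e|}f(e)^2\le M .
\end{equation}
Whether $u$ is typical, and its trees if it is, depend only on the edges within distance $n^{2\beta}+1$ of $u$.

\begin{lemma}\label{lem:typical}
The pair $(Z_u,Z_u')$ converges in distribution to two independent copies of $Z^*$. If $M$ is large in terms of $\eps$ alone, then $\P(u\text{ is typical})\ge1-\eps$ for large $n$. For typical $u$, the two minima are attained at vertices $y_u\in A_u$ and $y'_u\in B_u$.
\end{lemma}

\begin{proof}
Consider a tree with distinct directions and a minimizer $y$. Clearly $y$ agrees with $u$ in all other directions. Orient each tree edge towards the side that agrees with $y$ in the direction of that edge. Then $d(y,a)$ is the number of edges pointing away from $a$. If two edges point out of one vertex, reversing both increases no $d(y,a)$ and decreases one, which is impossible. So all out-degrees are at most one. All edges then point towards a single vertex, and that vertex is $y$.

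Now explore $A_u$, and then $B_u$, stopping if a tree exceeds $n^{2\beta}$ vertices. Each vertex reached has $n-\bigO(n^{2\beta})$ available edges to new vertices, and each of these appears at conditional rate $1+\bigO(s)$. So with probability $1-o(1)$ the trees can be coupled with two independent copies of $\mathcal T_{\beta\log n}$ whose edges have independent uniform directions. These copies have expected size $n^\beta$, so w.h.p.\ they have at most $n^{2\beta}$ vertices and all their directions are distinct. With Lemma~\ref{lem:rho}, this gives the convergence, and shows that $Z_u,Z'_u\ge1/M$ with probability close to one.

For~\eqref{eq:typical}, use~\eqref{eq:yule} and Markov's inequality. In the Yule tree, $\E\sum_af(a)=1$ and $\E\sum_af(a)^2=n^{(2-2\alpha)\beta}=o(n^{-0.8\beta})$. An edge created at time $q$ has conditional second moment $\E f(e)^2=\bigO(2^{|e|}e^{-2\alpha q})$. So the last sum in~\eqref{eq:typical} has expectation $\bigO(\int_0^\infty e^{(5/2-2\alpha)q}\,dq)=\bigO(1)$.
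\end{proof}

We call $y_u$ and $y_u'$ the \emph{centres}, breaking ties by order of discovery. Define
\[
\Lambda(u,v)=n^{-2\alpha\beta}\sum_{a\in A_u}\sum_{b\in B_v}\alpha^{n-d(a,b)} .
\]

\begin{lemma}\label{lem:Lambda}
Let $u,v$ be typical, and let $J$ be the set of coordinates in which they agree. Put $j=|J|$, $j_0=|J\setminus(D_u\cup D_v)|$ and $k=|D_u\cap D_v|$. Then
\[
\Lambda(u,v)\ge\alpha^{j_0-k}Z_uZ_v'\qquad\text{and}\qquad\Lambda(u,v)\ge c_M\,\alpha^j(j+1)^{-7},
\]
where $c_M>0$ depends only on $M$.
\end{lemma}

\begin{proof}
Write $X=a\sd u\subseteq D_u$ and $X'=b\sd v\subseteq D_v$, so that $n-d(a,b)=|X\sd X'\sd J|$. Identify sets with binary vectors, and choose random sets $y,y'$ independently in each coordinate. Let $(y_i,y_i')$ be $(J_i,0)$ on $D_u\setminus D_v$, $(0,J_i)$ on $D_v\setminus D_u$, and $(0,0)$ outside $D_u\cup D_v$. On $D_u\cap D_v$, let it be a uniform solution of $y_i+y_i'\equiv J_i+1\pmod2$. We claim that
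\[
\alpha^{|X\sd X'\sd J|}\ge\alpha^{j_0-k}\,\E\,\alpha^{|X\sd y|+|X'\sd y'|}.
\]
The coordinates outside $D_u\cap D_v$ contribute equally to both sides. A coordinate in $D_u\cap D_v$ contributes either $1$ to both sides, or $\alpha$ to the left and $(1+\alpha^2)/(2\alpha)\le\alpha$ to the right. This proves the claim, and summing over $a$ and $b$ gives the first bound.

For the second, choose $a$ and $b$ independently with probabilities proportional to their masses. The total mass of a tree is at least $1/M$, so $X$ contains the direction of an edge $e$ with probability at most $Mf(e)$. Split the edges at depth $\ell=\lceil5\log(j+1)\rceil$. By Cauchy--Schwarz and~\eqref{eq:typical},
\[
\E|X\cap J|\le\ell+M\sqrt{jM(4/5)^\ell}\le5\log(j+1)+1+M^{3/2},\qquad\E|X\cap X'|\le M^3 .
\]
The bound for $X\cap J$ also holds for $X'\cap J$. Moreover,
\[
|X\sd X'\sd J|\ge|X|+|X'|+j-2\big(|X\cap J|+|X'\cap J|+|X\cap X'|\big).
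\]
Jensen's inequality now gives $\Lambda(u,v)\ge c_M\alpha^{j-20\log(j+1)}$, and $20\log\alpha<7$.
\end{proof}

\subsection{Failure probabilities}

The event that a vertex $u$ has given typical trees constrains each edge separately. It fixes the time-stamps of the tree edges. Every other edge meeting $C_u$ must avoid a given subset of $[0,s]\cup[p-s,p]$, and the remaining edges are unconstrained. This has two consequences.
\begin{itemize}
\item[(P1)] Given the trees of up to three typical vertices, the time-stamps are independent. On $I$, their density is $0$ for tree edges, a constant in $[1,(1-2s)^{-1}]$ for other edges meeting the trees, and $1$ for all remaining edges.
\item[(P2)] On typical outcomes with $C_v\cap C_{v'}=\emptyset$, the joint law of the trees of $v$ and $v'$ is $1+o(1)$ times the product of their laws. Indeed, only the $\bigO(n^{4\beta})$ edges between $C_v$ and $C_{v'}$ are constrained twice, and each contributes a factor $1+\bigO(s)$.
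\end{itemize}

\begin{lemma}\label{lem:failure}
Condition on the trees of typical vertices $u,v,v'$, where possibly $v'=v$. Put $j=n-d(u,v)$. The following hold uniformly over the trees.
\begin{enumerate}
\item There is $j_1\ge1$, depending only on $M$ and $\sigma$, such that $\P(u\not\to v)\le n^{-2j}$ if $v'=v$ and $j_1\le j\le n^{\beta/30}$.
\item If $j$ and $n-d(u,v')$ are bounded, then for $B=B_v$ and for $B=B_v\cup B_{v'}$,
\[
\P(A_u\not\to_IB)=(1+o(1))\,e^{-\mu_t(A_u,B)} .
\]
Moreover, $\mu_t(A_u,B_v)=(1+o(1))\,\dfrac{3\Lambda(u,v)}{\alpha^3K}\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\hat A=C_u$ and $\hat B=C_v\cup C_{v'}$ are sparse. Let $p_c-n^{-2/3}\le t'\le t$. For $a\in\hat A$ and $b\in\hat B$ we have $n-d(a,b)=\bigO(n^{2\beta})$, so
\begin{equation}\label{eq:near}
m_{t'}(a,b)=(1+o(1))(\sinh t')^n\alpha^{n-d(a,b)},\qquad(\sinh t)^n=(1+o(1))\,e^\sigma n^{-2\alpha\beta}\log n .
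\end{equation}
In particular, $m_t(A_u,B_v)=(1+o(1))e^\sigma\Lambda(u,v)\log n$.

Suppose that $(\hat A,\hat B)$ is $\eta$-spread at time $t'$, with $\eta=n^{-\beta/10}$. Lemma~\ref{lem:counts} then gives $\mu_{t'}(a,b)=(\kappa+o(1))m_{t'}(a,b)$, where $\kappa=e^{-p_c/\alpha}>\frac12$. Proper paths use no tree edges. So Lemma~\ref{lem:transfer}, (P1) and Lemma~\ref{lem:poisson} with $\theta=1$ give
\begin{equation}\label{eq:upperfail}
\P(A_u\not\to_IB)\le\exp\big(-(1-\bigO(\eta))\mu_{t'}(A_u,B)\big).
\end{equation}

For part~1, use the second bound of Lemma~\ref{lem:Lambda} to choose $j_1$ such that $m_t(A_u,B_v)\ge6j\log n$ for $j\ge j_1$. At $t'=p_c-n^{-2/3}$ we have $m_{t'}(A_u,B_v)=o(1)$. So some $t'$ in our range has $m_{t'}(A_u,B_v)=6j\log n$. Since $n-d(a,b)\le j+d(u,a)+d(v,b)$, it follows from~\eqref{eq:typical} and~\eqref{eq:near} that
\[
m_{t'}(a,\hat B),\ m_{t'}(\hat A,b)\le\frac{C\alpha^jn^{-0.4\beta}}{\Lambda(u,v)}\,m_{t'}(A_u,B_v)=\bigO(j^8n^{-0.4\beta}\log n)\le\eta .
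\]
So~\eqref{eq:upperfail} applies, and proves part~1.

For part~2, take $t'=t$. In the same way, $m_t(a,\hat B)$ and $m_t(\hat A,b)$ are $\bigO(n^{-0.4\beta}\log n)$, and $\mu_t(A_u,B)=\bigO(\log n)$. Thus~\eqref{eq:upperfail} gives the upper bound. The formula for $\mu_t(A_u,B_v)$ follows from $\kappa e^\sigma=3/(\alpha^3K)$. For the lower bound, note that a path has $\bigO(n^{2\beta})$ edges meeting the trees. By (P1), the probability $q_\pi$ that a path $\pi$ from $A_u$ to $B$ costs at most $t$ is at most $1+\bigO(n^{-1/2})$ times its weight. In particular, $q_\pi\le n^{-1}$. By Lemma~\ref{lem:transfer} and Harris's inequality,
\[
\P(A_u\not\to_IB)\ge\prod_\pi(1-q_\pi)\ge\exp\big(-(1+\bigO(n^{-1/2}))\mu_t(A_u,B)\big).\qedhere
\]
\end{proof}

From now on $M$ is as in Lemma~\ref{lem:typical}, and $\beta=\eps/(20j_1)$.

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Lemma~\ref{lem:second}]
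Call $(u,v)$ a \emph{defect} if both vertices are typical, $n-d(u,v)\le n^{\beta/30}$, $Z_uZ_v'\ge e^\eps K$ and $u\not\to v$. We claim that for fixed $u$, the expected number of defects $(u,v)$ is $o(1)$. Use the notation of Lemma~\ref{lem:Lambda}. By Lemma~\ref{lem:failure}, the vertices $v$ with $j\ge j_1$ contribute at most $\sum_{j\ge1}n^jn^{-2j}=o(1)$.

For $j<j_1$, typical trees at $u$ and at $v$ depend on disjoint sets of edges. The law of the trees of $v$, translated to $\emptyset$, does not depend on $v$ and is invariant under permutations of the coordinates. So we may first sample the two pairs of trees and then sum over $J$. They are typical with $|D_u\cap D_v|=k$ with probability at most $(4n^{4\beta-1})^k$. The terms with $k>2j_1$ therefore contribute $o(1)$. Given the trees, there are $\bigO(n^{j_0+2\beta j_1})$ sets $J$ with a given value of $j_0$. Put $i=j_0-k$. By Lemmas~\ref{lem:Lambda} and~\ref{lem:failure}, each of the boundedly many remaining pairs $(j_0,k)$ contributes at most
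\[
n^{\,i+10\beta j_1-3e^\eps\alpha^{i-3}+o(1)} .
\]
Every integer $i$ satisfies $i\le3\alpha^{i-3}$. Hence $i-3e^\eps\alpha^{i-3}\le-\eps$ for $i\ge1$, and this inequality is clear for $i\le0$. Since $10\beta j_1=\eps/2$, the claim follows.

Choose $x,x'$ for which the expression in~\eqref{eq:rho} is within $\eps$ of $\rho(e^\eps K)$. Define active vertices using $\gamma=\beta/60$. Let $S$ consist of the typical active vertices $u$ that satisfy one of
\begin{align*}
&|u|>n/2+n^{1/4},&&Z_u\ge x,&&Z_u'\ge x';\\
&|u|<n/2-n^{1/4},&&Z_u\ge e^\eps K/x',&&Z'_u\ge e^\eps K/x .
\end{align*}
W.h.p.\ only $o(2^n)$ vertices are inactive. The other conditions are local, so Lemma~\ref{lem:typical} and Chebyshev's inequality give $|S|\ge(\rho(e^\eps K)-2\eps-o(1))2^n$ w.h.p.

By Corollary~\ref{cor:active}, w.h.p.\ $u\to v$ for all $u,v\in S$ with $n-d(u,v)>n^{\beta/30}$. Any other pair in $S$ has one vertex of each kind, so $Z_uZ_v'\ge e^\eps K$, and $u\to v$ unless the pair is a defect. W.h.p.\ there are $o(2^n)$ defects. Deleting one vertex from each leaves a temporal clique.
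\end{proof}

\subsection{The upper bound}

The \emph{type} of a typical vertex $u$ is the pair $\tau=(z_\tau,z_\tau')$ obtained by rounding $Z_u$ and $Z_u'$ down to integer powers of $e^\eps$. There are boundedly many types. Let $V_\tau$ be the set of vertices of type $\tau$, and let $P_\tau=\P(u\in V_\tau)$. By Chebyshev's inequality, w.h.p.\ $|V_\tau|=(P_\tau+o(1))2^n$. Put $K'=e^{-3\eps}K$.

\begin{lemma}\label{lem:conflict}
Let $\tau,\tau'$ be types, possibly equal, with $z_\tau z'_{\tau'}\le K'$. W.h.p.\ every temporal clique $S$ satisfies
\[
P_{\tau'}|S\cap V_\tau|+P_\tau|S\cap V_{\tau'}|\le(P_\tau P_{\tau'}+o(1))2^n .
\]
\end{lemma}

\begin{proof}
Call $(u,v)\in V_\tau\times V_{\tau'}$ \emph{aligned} if $D_u\cap D_v=\emptyset$ and the centres $y_u,y'_v$ agree in exactly three coordinates, all outside $D_u\cup D_v$. For such a pair, $n-d(a,b)=3+d(y_u,a)+d(y_v',b)$ for all $a\in A_u$ and $b\in B_v$. Hence
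\[
\Lambda(u,v)=\alpha^3Z_uZ_v'\le\alpha^3e^{-\eps}K .
\]
By Lemma~\ref{lem:Lambda}, $n-d(u,v)$ is bounded, so part~2 of Lemma~\ref{lem:failure} applies. It gives $\mu_t(A_u,B_v)\le(3-2\eps)\log n$. Define
\[
g(u,v)=\binom n3^{-1}e^{\mu_t(A_u,B_v)}\,\mathbf 1_{[(u,v)\text{ is aligned and }u\not\to v]},
\]
so that $g(u,v)=\bigO(n^{-2\eps})$. We show that the row sums of $g$ are concentrated.

Condition on the trees of a vertex $u\in V_\tau$. A pair of trees sampled at $\emptyset$ in an independent cube has type $\tau'$ and uses no direction of $D_u$ with probability $P_{\tau'}+o(1)$. Each such pair has exactly $\binom n3$ translates whose root is aligned with $u$, and these are far from all conditioned edges. So Lemma~\ref{lem:failure} gives
\[
\E\sum_vg(u,v)=P_{\tau'}+o(1).
\]
Next consider $\E\sum_{v,v'}g(u,v)g(u,v')$. If $C_v\cap C_{v'}=\emptyset$, then $\mu_t(A_u,B_v\cup B_{v'})=\mu_t(A_u,B_v)+\mu_t(A_u,B_{v'})$. By Lemma~\ref{lem:failure} and (P2), these terms contribute at most $P_{\tau'}^2+o(1)$. In the other terms, bound $g(u,v')$ by $\bigO(n^{-2\eps})$ on the event that $(u,v')$ is aligned, and apply Lemma~\ref{lem:failure} with $B=B_v$. Summing over translates as before, and bounding each of the four kinds of intersection as in~\eqref{eq:meet}, they contribute at most
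\[
\bigO(n^{-2\eps})\sum_{z}\P(C_\emptyset\cap C_z\neq\emptyset)\le\bigO(n^{-2\eps})\sum_z4m_{2s}(\emptyset,z)=\bigO(n^{2\beta-2\eps})=o(1),
\]
where the probabilities are unconditional and we used $\sum_zm_{2s}(\emptyset,z)=e^{2ns}$.

Thus $\E|\sum_vg(u,v)-P_{\tau'}|=o(1)$. By Markov's inequality and time reversal, w.h.p.
\[
\sum_{u\in V_\tau}\Big|\sum_vg(u,v)-P_{\tau'}\Big|+\sum_{v\in V_{\tau'}}\Big|\sum_ug(u,v)-P_\tau\Big|=o(2^n).
\]
If $S$ is a temporal clique, then $g$ vanishes on $S\times S$. So the row sums over $S$ and the column sums over $S$ add up to at most $\sum_{u,v}g(u,v)=(P_\tau P_{\tau'}+o(1))2^n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Lemma~\ref{lem:second}]
Discard the atypical vertices, and the types for which $P_\tau$ is less than $\eps$ divided by the number of types. W.h.p.\ this removes at most $(2\eps+o(1))2^n$ vertices. Let $S$ be a temporal clique, and put $q_\tau=|S\cap V_\tau|/|V_\tau|$ for the remaining types. By Lemma~\ref{lem:conflict}, w.h.p.\ for every such $S$,
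\[
q_\tau+q_{\tau'}>1+\eps\quad\text{implies}\quad z_\tau z'_{\tau'}>K'\ \text{ and }\ z_{\tau'}z'_\tau>K' .
\]
We apply the usual threshold rounding. For $\xi\in[0,1]$, let $\mathcal X=\{\tau:q_\tau>\xi\}$ and $\mathcal Y=\{\tau:q_\tau>1+\eps-\xi\}$. If $\mathcal X\neq\emptyset$, let $x$ and $x'$ be the least values of $z_\tau$ and $z_\tau'$ on $\mathcal X$. Every $\tau\in\mathcal Y$ then has $z'_\tau>K'/x$ and $z_\tau>K'/x'$. By Lemma~\ref{lem:typical},
\[
\sum_{\tau\in\mathcal X}P_\tau+\sum_{\tau\in\mathcal Y}P_\tau\le G(x)G(x')+G(K'/x)G(K'/x')+o(1)\le2\rho(K')+o(1).
\]
The final bound also holds if $\mathcal X=\emptyset$, since $\rho\ge\frac12$. Integrating over $\xi$ gives $\sum_\tau P_\tau(2q_\tau-\eps)\le2\rho(K')+o(1)$. Hence $|S|\le(\rho(K')+3\eps)2^n$.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:sets}}\label{app:counts}

Sums of the kind estimated here also occur in the moment computations of~\cite{FP,M1}.

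\begin{proof}[Proof of Lemma~\ref{lem:Y}]
By~\eqref{eq:m}, $Y_h$ is a product over the coordinates. A coordinate in which $a$ and $a'$ agree contributes
\[
\varphi_\pm(h)=\big(\tfrac14e^t\pm\tfrac12e^{-t}\big)e^h+\tfrac14e^{t}e^{-3h},
\]
with the plus sign if $b$ agrees with them. Since $e^{0.7}>2$, both coefficients are positive and bounded away from zero, so $(\log\varphi_\pm)''\ge c$. Also $\varphi_+(0)=\cosh t$, $\varphi_-(0)=\sinh t$ and $\varphi_\pm(t)=\varphi_\pm(0)^2$. Hence
\[
\varphi_\pm(h)\le\varphi_\pm(0)^{1+h/t}e^{-ch(t-h)} .
\]
Each of the other $r$ coordinates contributes $\varphi_0(h)=e^{t-h}\sinh h\cosh h=\Theta(h)$. Since $(\log\varphi_0)'=2\coth2h-1\ge1$,
\[
\varphi_0(h)\le e^{h-t}\sinh t\cosh t\le\sinh t\,(\cosh t)^{h/t}\le\cosh t\,(\sinh t)^{h/t}.
\]
Multiplying over the coordinates and using $n-r\ge n/2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counts}]
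Write $m=m_t(a,b)$. For $a'\in\hat A$, let $r=d(a,a')$, $m'=m_t(a',b)+n^{-3}$ and
\[
H(h,h',q)=\sum_zm_h(a,z)m_{h'}(a',z)m_q(z,b).
\]
This is a product of $n$ factors with bounded first and second derivatives. We evaluate all derivatives at $(h,h,t-h)$, where the factors are $\varphi_\pm(h)\ge c$ and $\varphi_0(h)\ge h$. Thus $\partial_1H=\bigO(n+r/h)Y_h$, and $\partial_1\partial_3H=\bigO(n^2)Y_h$ if $a'=a$. Since $m_t(a',b)^{h/t}\le\min\{1,m'n^{3(t-h)/t}\}$, Lemma~\ref{lem:Y} gives
\begin{equation}\label{eq:Ycases}
Y_h\le m\,(Ch)^re^{-cnh}\quad(h\le t/2),\qquad\qquad Y_h\le m\,m'e^{-cn(t-h)}\quad(h\ge t/2).
\end{equation}

\emph{Shortcuts of kinds (b) and (c).} The cost of a path with $\ell\ge1$ edges has density $\partial_h(h^\ell/\ell!)$ on $[0,1]$. Integrate over the cost $h$ of the part of $\pi$ before $z$, and replace paths by walks. The expected number of paths of cost at most $t$ with a shortcut of kind (b) is then at most
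\[
\sum_{a'\neq a}\int_0^t\partial_1H\,dh=m\sum_{a'\ne a}\bigO\big(r!\,(C/n)^r+m'\big).
\]
The term $r!(C/n)^r$ is $\bigO(n^{-1})$ for $r\in\{1,2\}$ and $\bigO(n^{-3})$ for $3\le r\le\sqrt n$. Since $\hat A$ is sparse, the total is $\bigO(\eta m)$. Kind (c) is symmetric.

\emph{Shortcuts of kind (a).} The endpoints of the shortcut cut $\pi$ into three parts. Let the middle part have cost $h$, and let $y$ be the symmetric difference of its endpoints. Delete the middle part and translate the first part by $y$. This gives a walk from $a\sd y$ to $b$ with a marked position. At time $q=t-h$, such marked walks have total weight $(1+q\partial_q)m_q(a\sd y,b)$. Put $h_0=(\log n)^2/n$. By~\eqref{eq:Ycases} with $a'=a$, the range $h\ge h_0$ contributes at most
\[
\int_{h_0}^t\big(\partial_1H+(t-h)\partial_1\partial_3H\big)\,dh=\bigO(n)\int_{h_0}^t\big(1+n(t-h)\big)Y_h\,dh=\bigO(\eta m).
\]
For $h\le h_0$, bound the total weight of the marked walks by $Cn3^{|y|}m$. The middle part, with $\ell\ge|y|$ edges, and the shortcut, with $\ell'$ edges, form a closed walk with $\ell+\ell'\ge4$ edges. Summing over closed walks $\omega$ from $\emptyset$, this range contributes at most
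\[
Cnm\sum_{|\omega|\ge4}\ \sum_{\ell+\ell'=|\omega|}\frac{(3h_0)^\ell h_0^{\ell'}}{\ell!\,\ell'!}=Cnm\big((\cosh4h_0)^n-1-8nh_0^2\big)=\bigO(n^3h_0^4m)=\bigO(\eta m).
\]
This proves part~1.

\emph{The weight of paths.} A \emph{backtrack} is a pair of consecutive steps along the same edge. A walk without backtracks that is not a path contains a closed subwalk with at least four edges. The two sums for kind (a) run over walks, and they include the terms with $y=\emptyset$ and $\ell'=0$. So they also bound the total weight of the walks with such a closed subwalk. Hence $\mu_t(a,b)$ is within $\bigO(\eta m)$ of the total weight of the walks without backtracks.

Repeatedly erasing backtracks reduces each walk to a unique walk without them. Fix a reduced walk from $a$ to $b$, with $k\ge n/20$ edges, and lift to the $n$-regular tree. By the ballot theorem, the number of walks with $k+2j$ edges that reduce to it is between $(n-1)^j$ and $n^j$ times $\frac{k+1}{k+j+1}\binom{k+2j}{j}$. Summed over $j$, their weight is
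\[
(1+o(1))\frac{t^k}{k!}\sum_{j\ge0}\frac{(nt^2)^j(k+1)!}{j!\,(k+j+1)!}=(1+o(1))\frac{t^k}{k!}\,e^{nt^2/k},
\]
uniformly in $k$. Now choose a walk from $a$ to $b$ with probability proportional to its weight. By the last display, the reduced walks have total weight $(1+o(1))\,m\,\E e^{-nt^2/k}$, and $\E j=\bigO(1)$. The length $k+2j$ is a sum of $n$ independent Poisson variables with parameter $t$, of which $xn$ are conditioned to be odd and the others to be even. So $k/n=t(x\coth t+(1-x)\tanh t)+o(1)$ w.h.p., and part~2 follows.
\end{proof}

\section{The limiting density}\label{app:limit}

Write $|a|$ for the depth of a vertex in the Yule tree, and let $Z_s=e^{-\alpha s}\sum_{a\in\mathcal T_s}\alpha^{|a|}$. This is an additive martingale in the sense of Biggins~\cite{Biggins}. Since each vertex $a$ produces children of depth $|a|+1$ at rate $1$,
\begin{equation}\label{eq:yule}
\E\sum_{a\in\mathcal T_s}x^{|a|}=e^{xs}\quad(x>0),\qquad\E Z_s^2=1+\alpha^2\int_0^se^{(\alpha^2-2\alpha)q}\,dq=\bigO(1).
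\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
By~\eqref{eq:yule}, $Z_s$ converges almost surely to a limit $Z$ of mean $1$. Splitting the tree at its first edge shows that $\P(Z=0)=\P(Z=0)^2$, so $Z>0$ almost surely.

From the birth of a vertex $y$ onwards, $e^{-\alpha s}\sum_a\alpha^{\operatorname{dist}(y,a)}$ is also a martingale. The minimum over the growing set $\mathcal T_s$ is therefore a nonnegative supermartingale. So $Z^*$ exists, and $\E Z^*\le1$. Every $y$ lies outside the subtree of one of the first two children $y_1,y_2$ of the root, and $\operatorname{dist}(y,a)\ge\operatorname{dist}(y_i,a)$ on that subtree. So $Z^*$ is at least the minimum of two positive multiples of copies of $Z$, and is positive.

Separating the exponential waiting time for the first birth gives $Z^*=U^\alpha\tilde Z$, where $U$ is uniform on $[0,1]$ and independent of $\tilde Z\in(0,\infty)$. Hence $\log Z^*$ has a bounded density, so $G(x)$ is Lipschitz in $\log x$ and $\rho$ is continuous. It also follows that $1-G(x)\ge c\min\{x,1\}$.

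Clearly $\rho$ is nonincreasing. Letting $x,x'\to0$ gives $\rho\ge\frac12$. Taking $x=x'=\sqrt K$ gives $\rho(K)\ge G(\sqrt K)^2$, which tends to $1$ as $K\to0$. By the symmetry between $x$ and $K/x$,
\[
2\rho(K)\le\sup_{x\le\sqrt K}\big\{G(x)+G(K/x)\big\}\le1+G(\sqrt K)<2 .
\]
Finally, for $K\ge1$ and $x\le\sqrt K$, Markov's inequality gives $G(K/x)\le x/K\le\min\{x,1\}/\sqrt K$. For large $K$ this is at most $1-G(x)$, and then $\rho(K)=\frac12$.
\end{proof}

\end{document}
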